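\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\title{Connectedness of the combinatorial derived matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a matroid without coloops. Freij-Hollanti, Jurrius and Kuznetsova proved that $M$ is connected exactly when its combinatorial derived matroid $\delta M$ is. We give a short, self-contained proof. One implication comes from choosing two intersecting circuits with smallest union, and the other from a single induction along the definition of $\delta M$.
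\end{abstract}

\section{Introduction}

Let $M$ be a finite matroid. A question going back to Rota and Crapo is whether the circuits of $M$ carry a natural matroid structure of their own. Longyear~\cite{Longyear} gave an answer for binary matroids, and Oxley and Wang~\cite{OW} for matroids with a chosen representation. Freij-Hollanti, Jurrius and Kuznetsova~\cite{FJK} then defined the combinatorial derived matroid $\delta M$, which exists for every $M$. Their main theorem~\cite[Theorem~6.3]{FJK} says that, in the absence of coloops, $\delta M$ is connected if and only if $M$ is.

We reprove this theorem under the same hypothesis, using only the matroid axioms and the elementary properties of nullity. To pass from $M$ to $\delta M$, we observe that a smallest counterexample would have nullity two, and this replaces all use of bases and fundamental circuits. For the converse we work directly with the dependent sets of $\delta M$, so that no description of its circuits has to be developed first.

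Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:earlier} discusses earlier arguments. In Section~\ref{sec:construction} we recall the construction of $\delta M$, and in Section~\ref{sec:conn} we prove the theorem. These two sections contain the whole proof. Finally, Section~\ref{sec:comparison} explains what the argument gives for other definitions of a derived matroid.

\section{Preliminaries on matroids}\label{sec:prelim}

The facts in this section are standard, see~\cite[Chapters 1 and 4]{Oxley}. A collection of subsets of a finite set is the collection of dependent sets of a matroid if and only if
\begin{itemize}
\item[(D1)] it does not contain $\emptyset$;
\item[(D2)] it is \emph{upward closed}, that is, closed under taking supersets;
\item[(D3)] whenever it contains $A$ and $B$ but not $A\cap B$, it contains $(A\cup B)\setminus\{e\}$ for each $e\in A\cap B$.
\end{itemize}
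The minimal dependent sets are the \emph{circuits}. If $C$ and $D$ are distinct circuits and $e\in C\cap D$, then $(C\cup D)\setminus\{e\}$ contains a circuit. This is \emph{circuit elimination}.

Throughout, $M$ has ground set $E$, set of circuits $\C$ and rank function $r$. The \emph{nullity} $n(S)=|S|-r(S)$ is increasing and supermodular. It is $0$ precisely on independent sets, it is $1$ on circuits, and it drops by at most one when an element is removed.

A matroid is \emph{disconnected} if its ground set can be partitioned into two non-empty parts so that every circuit lies in one part, and \emph{connected} otherwise. For such a partition, the matroid is the direct sum of its restrictions to the parts, and the nullity of a set is the sum of the nullities of its two parts.

\begin{notation}
For $A\subseteq\C$ we put
\[
\supp A=\bigcup_{C\in A}C \qquad\text{and}\qquad x(A)=|A|-n(\supp A).
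\]
We abbreviate $A\cup\{C\}$ to $A+C$ and $A\setminus\{C\}$ to $A-C$.
\end{notation}

\section{Earlier work on connectedness}\label{sec:earlier}

\subsection{Freij-Hollanti--Jurrius--Kuznetsova}

The proof in~\cite{FJK} is modelled on that of Oxley and Wang for represented matroids~\cite[Proposition~17 and Theorem~18]{OW}. For connected $M$, it first links the fundamental circuits of one basis by triangles of $\delta M$, using the theorem that the fundamental graph of a connected matroid is connected. An induction by basis exchange then links different bases. For disconnected $M$, it introduces two further recursions for the circuits of $\delta M$, compares them with the recursion for the dependent sets \cite[Lemma~4.8, Propositions~4.9 and~4.10]{FJK}, and follows a direct sum through the last one \cite[Proposition~6.1]{FJK}.

We keep from~\cite{FJK} the use of triangles, the additivity of nullity as the starting point for direct sums, and the count in Lemma~\ref{lem:simple}. The other steps are not needed.

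\subsection{Adjoints and syzygy matroids}

Fu, Tang and Wang~\cite[Section~3]{FTW} proved the corresponding equivalence for adjoints. Their argument uses that the rank of an adjoint is known. This does not carry over, since Knutsen~\cite{Knutsen} showed that the rank of $\delta M$ is less than $n(E)$ for the V\'amos matroid. Shin~\cite{Shin} recently constructed another matroid $\operatorname{Syz}(M)$ on $\C$ and showed that it is connected when $M$ is.

\subsection{Tutte}

Tutte's path theorem~\cite{Tutte} implies that any two circuits of a connected matroid are joined by a sequence of circuits in which consecutive terms intersect and have a union of nullity two; see~\cite[Theorem~1.8]{BJL} for a modern account in dual form. Proposition~\ref{prop:colour} below is a reformulation of this special case, so its statement is not new. We prove it directly, without Tutte's theory of connected flats. Minimising the union of two circuits is a classical device, see for instance the proof of \cite[Proposition~4.1.2]{Oxley}. A related reduction to modular pairs of circuits appears in work of Delucchi~\cite{Delucchi}.

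\section{The combinatorial derived matroid}\label{sec:construction}

For a collection $\mathcal F$ of subsets of $\C$, let ${\uparrow}\mathcal F$ consist of the subsets of $\C$ that contain a member of $\mathcal F$, and let
\[
\epsilon(\mathcal F)=\mathcal F\cup\{(A\cup B)-C : A,B\in\mathcal F,\ A\cap B\notin\mathcal F,\ C\in A\cap B\}.
\]

\begin{definition}[{\cite[Definitions~4.2 and~4.3]{FJK}}]\label{def:derived}
Put
\[
\A_0=\{A\subseteq\C: x(A)>0\},\qquad \A_{i+1}={\uparrow}\epsilon(\A_i)\quad(i\geq0),\qquad \A=\bigcup_{i\geq0}\A_i .
\]
The \emph{combinatorial derived matroid} $\delta M$ has ground set $\C$ and dependent sets $\A$.
\end{definition}

The collections $\A_i$ increase with $i$. They are upward closed for $i\geq1$, but $\A_0$ need not be. The next lemma is from~\cite[Section~4]{FJK}, and we include its proof to keep the paper self-contained.

\begin{lemma}\label{lem:simple}
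Every member of $\A$ has at least three elements, and $\delta M$ is a matroid.
\end{lemma}

\begin{proof}
Distinct circuits $C,D$ have independent intersection, so supermodularity gives $n(C\cup D)\geq2$. Hence $x(A)\leq 0$ whenever $|A|\leq2$, which is the size bound for $\A_0$. If $A,B\in\A_i$ and $A\cap B\notin\A_i$, then $A\not\subseteq B$, so $|(A\cup B)-C|\geq|B|$ for $C\in A\cap B$. Thus the bound passes from $\A_i$ to $\A_{i+1}$. In particular (D1) holds. The sequence $\A_i$ is eventually constant, so $\A={\uparrow}\epsilon(\A)$, which gives (D2) and (D3).
\end{proof}

\begin{remark}
Any $n(E)+1$ circuits form a member of $\A_0$. The rank bound $r(\delta M)\leq|E|-r(M)$ of~\cite{FJK} is therefore immediate from the definition.
\end{remark}

\section{Connectedness}\label{sec:conn}

We prove one proposition for each direction of the theorem, beginning with direct sums. When $M=M'\oplus M''$, the set $\C$ is the disjoint union of the sets of circuits $\C'$ of $M'$ and $\C''$ of $M''$. For $X\subseteq\C$ we then write $X'=X\cap\C'$ and $X''=X\cap\C''$. Additivity of nullity gives
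\begin{equation}\label{eq:add}
x(X)=x(X')+x(X'').
\end{equation}

\begin{proposition}\label{prop:split}
Let $M=M'\oplus M''$. If $X\in\A_i$, then $X'\in\A_i$ or $X''\in\A_i$.
\end{proposition}

\begin{proof}
For $i=0$ this follows from~\eqref{eq:add}. Assume it for $i$. As $\A_{i+1}$ is upward closed and contains $\A_i$, it suffices to consider $X=(A\cup B)-C$, where $A,B\in\A_i$, $A\cap B\notin\A_i$ and $C\in A\cap B$. Say $C\in\C'$, so that
\[
X'=(A'\cup B')-C,\qquad X''=A''\cup B''.
\]
Suppose that neither set is in $\A_{i+1}$. Then neither has a subset in $\A_i$. So $A'',B''\notin\A_i$, and $A',B'\in\A_i$ by induction. Since $X'\notin\epsilon(\A_i)$, it follows that $A'\cap B'\in\A_i$. For $i\geq1$, upward closure now gives $A\cap B\in\A_i$, a contradiction.

Let $i=0$ and put $J=A''\cap B''$. We have $x(A')\leq x(A'-C)+1\leq1$, so $x(A'')\geq0$ by~\eqref{eq:add}. Likewise $x(B'')\geq0$. On the other hand,
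\[
x(J)=x(A\cap B)-x(A'\cap B')<0.
\]
Removing from $\supp J$ one element of each member of $J$ therefore leaves a set of positive nullity, so $\supp J$ contains a circuit $D\notin J$. Say $D\notin A''$. Adding $D$ does not change the support of $A''$, so $A''+D\in\A_0$. As $X''$ has no subset in $\A_0$, we get $D\notin B''$, and hence also $B''+D\in\A_0$. These two sets intersect in $J+D$, and $x(J+D)=x(J)+1\leq0$. Eliminating $D$ gives $X''\in\epsilon(\A_0)$, again a contradiction.
\end{proof}

For the other direction, call a set of three distinct circuits a \emph{modular triple} if their union has nullity at most two. These are precisely the three-element members of $\A_0$.

\begin{proposition}\label{prop:colour}
Colour the circuits of $M$ so that every modular triple is monochromatic. Then circuits of different colours are disjoint.
\end{proposition}

\begin{proof}
If not, choose intersecting circuits $C,D$ of different colours with $U=C\cup D$ as small as possible. Pick $c\in C\setminus D$ and $d\in D\setminus C$.

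Suppose that $U\setminus\{c,d\}$ contains a circuit $F$. It is contained in neither $C$ nor $D$, so it meets both. Now $F\cup C$ misses $d$ and $F\cup D$ misses $c$, so by minimality $F$ has the colour of both $C$ and $D$, which is impossible.

Thus $U\setminus\{c,d\}$ is independent, and $n(U)\leq2$. Circuit elimination gives a third circuit in $U$. With $C$ and $D$ it forms a modular triple that is not monochromatic, a contradiction.
\end{proof}

The hypothesis of the theorem says that $M$ has no coloops. In~\cite{FJK} it is written $\supp(\delta M)=E$.

\begin{theorem}\label{thm:main}
Let $M$ be a matroid with $\supp\C=E$. Then $\delta M$ is connected if and only if $M$ is connected.
\end{theorem}

\begin{proof}
Suppose that $M=M'\oplus M''$ with both ground sets non-empty. Every element lies in a circuit, so $\C'$ and $\C''$ are non-empty. If $X$ is a circuit of $\delta M$, then $X'$ or $X''$ is dependent by Proposition~\ref{prop:split}, and so equals $X$. Hence $\delta M$ is disconnected.

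Conversely, suppose that $\C$ is partitioned into non-empty parts $\C_1,\C_2$ so that every circuit of $\delta M$ lies in one part. A modular triple is a circuit of $\delta M$ by Lemma~\ref{lem:simple}. So Proposition~\ref{prop:colour}, with the parts as colours, shows that $\supp\C_1$ and $\supp\C_2$ are disjoint. These sets are non-empty, they cover $E$, and every circuit of $M$ lies in one of them. Hence $M$ is disconnected.
\end{proof}

The direct sum formula \cite[Proposition~6.1]{FJK} was not used above, but it follows as well.

\begin{corollary}
If $M=M'\oplus M''$, then $\delta M=\delta M'\oplus\delta M''$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:split}, each circuit of $\delta M$ lies in $\C'$ or $\C''$. By symmetry, it remains to show that $\A_i(M)$ and $\A_i(M')$ contain the same subsets of $\C'$. This is clear for $i=0$. If it holds for $i$, then eliminations between subsets of $\C'$ are the same for both matroids. Any other elimination in $\A_i(M)$ that yields a set $(A\cup B)-C\subseteq\C'$ has $A''=\{C\}$. By Lemma~\ref{lem:simple} and Proposition~\ref{prop:split}, that set contains $A'\in\A_i(M)$, so it is already in ${\uparrow}\A_i(M')$. The claim for $i+1$ follows.
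\end{proof}

\section{Comparison of definitions}\label{sec:comparison}

\subsection{The definition by circuits}

In~\cite{FJK}, the circuits of $\delta M$ are also described as the minimal members of $\bigcup_i\B_i$, where $\B_0$ consists of the minimal members of $\A_0$ and $\B_{i+1}=\epsilon(\B_i)$. We have not used that the two descriptions agree. If this one is taken as the definition, the proof is shorter still. The count in Lemma~\ref{lem:simple} again shows that modular triples are circuits, and Proposition~\ref{prop:split} is replaced by one observation: each member of $\B_0$ lies in $\C'$ or $\C''$ by~\eqref{eq:add}, and $\epsilon$ preserves this because it only combines intersecting sets.

\subsection{Other derived matroids}

The second half of the proof of Theorem~\ref{thm:main} uses only that modular triples are circuits of $\delta M$. It therefore proves the following.

\begin{corollary}
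Let $M$ be connected, and let $N$ be a simple matroid on $\C$ in which every modular triple is dependent. Then $N$ is connected.
\end{corollary}

This covers the Oxley--Wang derived matroid of any representation of $M$, since the circuit vectors supported in a set $U$ lie in a space of dimension $n(U)$. It covers any adjoint of $M^*$, since a union of circuits $U$ corresponds to a flat of rank $n(U)$ in the adjoint. It also covers $\operatorname{Syz}(M)$, which is simple and has all members of $\A_0$ among its dependent sets~\cite{Shin}. So the three short paragraphs proving Proposition~\ref{prop:colour} give this direction of the connectedness results in~\cite{OW,FTW,Shin} too.

\end{document}
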